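\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\CC}{{\cal C}}
\newcommand{\LL}{{\cal L}}
\def\C{\mathbb C}
\def\L{\mathbb L}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}
\def\Pf{\noindent{\bf Proof.} }
\def\endpf{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf The Beurling projection theorem for random walks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}
Consider a planar lattice random walk with zero mean and finite third moment.
We show that its probability of leaving a disk without hitting an arbitrary set
is at most the probability that Brownian motion avoids the circular projection
of a small neighborhood of that set. The radius and the starting point are
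shifted by a bounded amount, and no multiplicative constant is lost. A walk with
zero mean and finite variance satisfies this inequality if and only if its third
moment is finite. As a special case we obtain the Beurling estimate of Lawler
and Limic with the sharp leading constant and the sharp dependence on the
density of the set.

\section{Introduction}

Let $K$ be a closed subset of the disk of radius $n$ and let
$K'=\{|z|:z\in K\}$. By Beurling's projection theorem \cite{GM}, a Brownian
motion from $z$ is no more likely to leave the disk while avoiding $K$ than a
Brownian motion from $-|z|$ is to leave it while avoiding $K'$. Nothing is
assumed about the shape of $K$. For $z=0$ and $K'=[k,n]$ the bound equals
$(4/\pi)\arctan\sqrt{k/n}$, and its order of magnitude is known as the Beurling
estimate.

For random walks, work has concentrated on this special case. Kesten
\cite{Kesten} proved the estimate for simple random walk. Lawler and Limic
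\cite{LL} proved it for walks with zero mean and $3+\delta$ moments, and for sets
that meet each of the consecutive annuli of width $\kappa$. Their bound is
$c\sqrt{k/n}$, with an unspecified constant depending on $\kappa$. Half-lines and
segments have been treated under weaker moment assumptions by Fukai \cite{Fukai}
and Uchiyama \cite{Uchiyama}. Bene\v{s} \cite{Benes} remarks that it is unclear
whether a straight line is the easiest set for a walk to avoid.

Here we prove the projection theorem itself. The set is arbitrary, the
multiplicative constant is one, and three moments suffice. For the sets
considered in \cite{LL}, it follows that a straight line is asymptotically the
easiest to avoid, and that the best constant in their theorem is of order
$\sqrt{\kappa\log\kappa}$. We also show that the projection theorem fails for
every finite variance walk with infinite third moment. If such a walk has
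$2+\delta$ moments, no multiplicative constant repairs it.

The statements are in Section \ref{prelim}. The plan of the proof comes from the
classical argument of Beurling and Nevanlinna (see \cite{GM,Ransford}), a
discrete form of which is used in \cite{Kesten,LL}: take the equilibrium measure
of the projection and rotate each part of it back to the original set. The
potential of the rotated measure is not harmonic for the walk, so in Section
\ref{green} we replace the Green's function by one that is subharmonic for the
walk except at one lattice point. Correcting a harmonic function by a smaller
term whose Laplacian has a sign is a standard device; see \cite{MPW,DW}. The
main point is that our correction is paid for by the smallness of the
neighborhood, uniformly over all sets. The Brownian estimates needed for this
are in Section \ref{escape}, and the proof is completed in Section
\ref{proofs}. Section \ref{converse} proves the converse.

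\section{Preliminaries}\label{prelim}

Let $\L=\{j+kz^*:j,k\in\Z\}$ with $z^*\in\C\setminus\mathbb R$, and let
$\N=\{0,1,\ldots\}$. Let $S_j$ be a random walk on $\L$ with i.i.d.\ increments
$X,X_1,X_2,\ldots$. Throughout, we assume that the walk can reach every point of
$\L$ and that
\begin{equation}\label{cond}
\E[X]=0,\qquad \E[|X|^2]=2\sigma^2<\infty,\qquad \E[X^2]=0 .
\end{equation}
Powers of $X$ are complex powers, so the covariance matrix is $\sigma^2$ times
the identity. Any two-dimensional walk with zero mean and finite variance takes
this form after a linear change of coordinates. As in the proof in \cite{LL},
disks and annuli always refer to these coordinates.

We write $\P^z$ for the law of the walk started at $z$, $\P=\P^0$, and
$\Delta_pf(z)=\E[f(z+X)]-f(z)$. For $A\subset\L$ and real $n>0$ let
\[
T_A=\inf\{j\ge1:S_j\in A\},\qquad T^0_A=\inf\{j\ge0:S_j\in A\},
\]
\[
\CC_n=\{z\in\L:|z|<n\},\qquad \tau_n=T^0_{\L\setminus\CC_n}.
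\]
The circular projection of the $\epsilon$-neighborhood of $A$ is
\[
A_\epsilon=\{t\ge0:\ |t-|v||\le\epsilon\mbox{ for some }v\in A\}.
\]
For closed $E\subset[0,\infty)$, let $\omega_n(\zeta;E)$ be the probability that
Brownian motion from $\zeta$ reaches the circle of radius $n$ before hitting
$E$. We set it equal to $1$ if $|\zeta|\ge n$. Our main result is the following.

\begin{Theorem}\label{Tmain}
Suppose $\E[|X|^3]<\infty$. There exist $\epsilon>0$ and $c<\infty$, depending
only on the distribution of $X$, such that for every $A\subset\L$, $z\in\L$ and
$n>0$,
\[
\P^z(\tau_{n+c}<T^0_A)\ \le\ \omega_n(-|z|-c;\,A_\epsilon).
\]
\end{Theorem}

Following \cite{LL}, for a positive integer $\kappa$ call $A$
{\em $(1/\kappa)$-dense} if it meets $\{j\kappa\le|z|<(j+1)\kappa\}$ for every
$j\in\N$, and put $A[k,n]=A\cap(\CC_n\setminus\CC_k)$. Let $c(\kappa)$ be the
smallest constant such that $\P(\tau_{2n}<T_{A[k,n]})\le c(\kappa)\sqrt{k/n}$
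for all such $A$ and all $1\le k<n$. The theorem of \cite{LL} says that
$c(\kappa)<\infty$ when $\E[|X|^{3+\delta}]<\infty$.

\begin{Theorem}\label{Tdense}
Suppose $\E[|X|^3]<\infty$. There is a $C<\infty$, depending only on the
distribution of $X$, such that for every $\kappa$, every $(1/\kappa)$-dense $A$
and all $0<k<n$,
\[
\P(\tau_n<T_{A[k,n]})\le\frac4\pi\arctan\sqrt{\frac kn}
+C\sqrt{\frac{\kappa\log(\kappa+1)}n}.
\]
If $A=\N$, $n\to\infty$ and $k/n\to s\in(0,1)$, the left side tends to
$(4/\pi)\arctan\sqrt s$. Moreover, $c(\kappa)\asymp\sqrt{\kappa\log(\kappa+1)}$.
\end{Theorem}

\begin{Theorem}\label{Tconv}
Suppose $\E[|X|^3]=\infty$. Then for all $\epsilon,c>0$,
\[
\sup_{A,n}\ \frac{\P(\tau_{n+c}<T_A)}{\omega_n(-c;A_\epsilon)}>1,
\]
where $A$ runs over the finite subsets of $\L\setminus\{0\}$. If
$\E[|X|^{2+\delta}]<\infty$ for some $\delta>0$, the supremum is infinite.
\end{Theorem}

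Thus the moment assumption in Theorem \ref{Tmain} is optimal. We make no such
claim for Theorem \ref{Tdense}.

The proofs of sharpness use the potential kernel. Let $\beta=|\Im\,z^*|$, let
$\T=[-\pi,\pi]\times[-\pi/\beta,\pi/\beta]$, which is a fundamental domain for
the dual lattice, and let $\phi(\xi)=\E[e^{i\xi\cdot X}]$. Then
$\Re(1-\phi(\xi))\asymp|\xi|^2$ on $\T$. A constant multiple of the potential
kernel of the reversed walk is
\begin{equation}\label{gdef}
g(z)=\frac{\sigma^2}{4\pi}\int_\T\frac{1-e^{i\xi\cdot z}}{1-\phi(\xi)}\,d\xi ;
\end{equation}
see \cite[Section 12]{Spitzer}. We have $g(0)=0$ and $\Delta_pg=0$ off the
origin. Since $1-\phi(\xi)\sim\sigma^2|\xi|^2/2$, we have $g(z)\sim\log|z|$ as
$z\to\infty$. By the Riemann--Lebesgue lemma, $g(z+v)-g(z)\to0$ for fixed $v$.
If $\E[|X|^{2+\delta}]<\infty$ with $0<\delta<1$, then for some constant
$\bar k$,
\begin{equation}\label{gexp}
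g(z)=\log|z|+\bar k+O(|z|^{-\delta});
\end{equation}
see \cite{FU}. (The difference between $(1-\phi)^{-1}$ and a smooth cutoff of
$2/(\sigma^2|\xi|^2)$ is then $O(|\xi|^{\delta-2})$ with gradient
$O(|\xi|^{\delta-3})$, so its Fourier coefficients are $O(|z|^{-\delta})$.)
Finally, $\E[\tau_n]=O(n^2)$ and
$\E|X_{\tau_n}|\le\eta n+\E[\tau_n]\,\E[|X|;|X|>\eta n]$ for every $\eta>0$, so
\begin{equation}\label{over}
\E|X_{\tau_n}|=o(n).
\end{equation}

Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on the
distribution of $X$ and may vary between occurrences. In Sections
\ref{green}--\ref{proofs} we assume $\E[|X|^3]<\infty$.

\section{Green's function estimates}\label{green}

Given $R$, put $q_z=(R^2-|z|^2)/R$. For $|z|\le R$ we have
$R-|z|\le q_z\le2(R-|z|)$. The continuous Green's function of the disk of radius
$R$ is
\begin{equation}\label{Gdef}
G(z,w)=\log\frac{|R^2-z\bar w|}{R\,|z-w|}
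=\frac12\log\Big(1+\frac{q_zq_w}{|z-w|^2}\Big).
\end{equation}
We use this formula for $|z|>R$ as well. Let $\hat G(z,w)$ be the last
expression with $|z-w|$ replaced by $|z-w|\vee1$. Errors will be measured by
\[
\psi(r)=\E\Big[\frac{|X|^{7/2}}{r^{1/2}\,(r+|X|)}\Big].
\]
This function is decreasing, and $\int_0^\infty\psi=\pi\E[|X|^3]<\infty$. Hence
$r\psi(r)\to0$ as $r\to\infty$. For $r\ge1$ we also have
\begin{equation}\label{psi}
C^{-1}r^{-3/2}\le\psi(r)\le\frac Cr,\qquad
\E\Big[\frac{|X|^4}{r^4}\wedge\frac{|X|^2}{r^2}\Big]\le\frac{2\psi(r)}{r^2}.
\end{equation}

\begin{Lemma}\label{bump}
For every $s<\infty$ there is a finitely supported $\varphi:\L\to[0,\infty)$
such that $\Delta_p\varphi\ge0$ on $\L\setminus\{0\}$, $\Delta_p\varphi(z)\ge1$
for $0<|z|\le s$, and $\varphi(z)\ge1$ for $|z|\le s$.
\end{Lemma}

\Pf We may assume $s\ge1$. For each $z$ with $0<|z|\le s$, take a self-avoiding
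path $z=z_0,\ldots,z_k=0$ whose steps have probability at least some $\alpha>0$.
Let $\varphi_z(z_j)=(2/\alpha)^j$, and let $\varphi_z=0$ off the path. Then
$\Delta_p\varphi_z\ge0$ off the path, and
$\Delta_p\varphi_z(z_j)\ge\alpha\varphi_z(z_{j+1})-\varphi_z(z_j)\ge1$ for
$j<k$. Now sum over $z$. \endpf

\begin{Proposition}\label{PF}
There exist $b\ge1$, $L_0\ge4$ and $C<\infty$ with the following property. If
$0<t=|w|\le R-L_0$, $v\in\L$ and $|v-w|\le1$, then there is a function
$F:\L\to[0,\log R+C]$, depending measurably on $w$, such that, with $x=|z|$ and
$r=|z-w|$:

\noindent(a) $F=0$ outside $\CC_{R+b}$, and $\Delta_pF\ge0$ on
$\CC_{R+b}\setminus\{v\}$;

\noindent(b) if $x\le R-L_0$, then $G(-x-b,t)\le F(z)\le\hat G(x,t)+C$;

\noindent(c) if $x\le R-L_0$ and $r\ge L_0$, then
\[
F(z)\le\hat G(x,t)+C\,\frac{q_t\,\psi(r)}{q_t+r}
+C\min\Big\{\frac1r,\ \frac{x\,q_t}{t\,q_x\,r^2}\Big\}.
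\]
\end{Proposition}

\Pf Write $G=G(\cdot,w)$, $q=q_w$, $\theta=q/(q+r)$ and
$\Lambda=|R^2-z\bar w|/R$, so that $G=\log(\Lambda/r)$. The function $\Lambda$ is
$1$-Lipschitz and equals $q$ at $w$. Hence
\begin{equation}\label{Lam}
(q+r)/7\le\Lambda\le q+r\quad\mbox{on }\ \Omega=\{z\ne w:\Lambda>r/3\}.
\end{equation}
We will take $L_0\ge8b$. Then $\Lambda\ge3r/4$ for $|z|\le R+b$. Indeed,
$\Lambda\ge r$ if $|z|\le R$, and otherwise $\Lambda\ge r-2b$ and $r\ge8b$. So if
$|z|\le R+b$ and $z\neq w$, the closed disk of radius $r/4$ about $z$ lies in
$\Omega$.

Locally $G=\Re f$, where $f'(z)=-Rq/[(z-w)(R^2-z\bar w)]$. By (\ref{Lam}), on
$\Omega$,
\begin{equation}\label{fder}
|f'|\ge\theta/r,\qquad |f^{(j)}|\le C\theta r^{-j}\quad(1\le j\le5).
\end{equation}

{\em Two corrections.} For $|z|<R+b$ and $r\ge2$ define
\[
\LL u(z)=\E[u(z+X)-u(z);\,|X|\le r/4].
\]
If $|\nabla^ju|\le Mr^{-j}$ for $j=1,2,3$ on the disk of radius $r/4$ about $z$,
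then Taylor's formula gives
\begin{equation}\label{taylor}
\LL u(z)=\tfrac{\sigma^2}2\Delta u(z)+O(M/r^3).
\end{equation}
Let $m(r)=\E[X^3r/(r+|X|)]$. This function is bounded. By differentiation and by
(\ref{psi}),
\[
|m^{(j)}(r)|\le Cr^{1-j}\psi(r)\ \ (1\le j\le3),\qquad
|m(r)-\E[X^3;|X|\le r/4]|\le Cr\psi(r).
\]
Expand $f$ to third order, and use $\E[X]=\E[X^2]=0$, (\ref{psi}) and
(\ref{fder}). We obtain
\[
\LL G=\tfrac16\Re[m(r)f''']+O(\theta\psi(r)/r^2).
\]
The first correction, which plays the role of the term of order $1/|z|$ in the
expansion of \cite{FU}, is
\[
K(z)=-\frac1{12\sigma^2}\,\Re\big[m(r)\,(\bar z-z\bar w/w)\,f''(z)\big].
\]
Here $|\bar z-z\bar w/w|=2y$, where $y\le r$ is the distance from $z$ to the line
through $0$ and $w$. Thus on $\Omega\cap\{r\ge1\}$,
\begin{equation}\label{Kbd}
|K|\le C\theta y/r^2,\qquad|\nabla^jK|\le C\theta r^{-1-j}\quad(0\le j\le3).
\end{equation}
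Since $\Delta[(\bar z-z\bar w/w)f'']=4f'''$, the bounds on $m'$ and $m''$ give
\[
\tfrac{\sigma^2}2\Delta K=-\tfrac16\Re[m(r)f''']+O(\theta\psi(r)/r^2).
\]
Together with (\ref{taylor}) and (\ref{psi}), this shows that
$\LL(G+K)=O(\theta\psi(r)/r^2)$.

The second correction is $\Psi=\theta\psi(r)$. It is a positive mixture of the
functions $k(r)=r^{-1/2}(r+s)^{-1}(r+q)^{-1}$, $s>0$. With $\alpha_1=r/(r+s)$ and
$\alpha_2=r/(r+q)$,
\[
r^2\Delta k/k=(\tfrac12+\alpha_1+\alpha_2)^2
-\alpha_1(1-\alpha_1)-\alpha_2(1-\alpha_2)\ge\tfrac14 .
\]
Also $|\nabla^j\Psi|\le C\Psi r^{-j}$ for $j\le3$. Hence, for $\lambda>0$, the
function $\Phi=G+K+\lambda\Psi$ satisfies
\begin{equation}\label{LPhi}
\LL\Phi\ge\big[\lambda(\sigma^2/8-C/r)-C\big]\,\Psi/r^2 .
\end{equation}

{\em Long jumps and the boundary.} Define $F_0(z)=0$ if $|z|\ge R+b$,
$F_0(z)=\log(1+q)$ if $r<1$, and $F_0=\Phi\vee0$ elsewhere. By (\ref{Lam}) and
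(\ref{Kbd}), and because $r\ge q/2$ when $|z|\ge R$,
\begin{equation}\label{F0}
-C\le F_0(z)-\log\Big(1+\frac q{r\vee1}\Big)\le C\theta+\lambda\theta\psi(r\vee1)
\qquad\mbox{for all }z.
\end{equation}
Suppose $r\ge2$, $\lambda\psi(r)\le1$ and $|X|>r/4$. Then
\[
F_0(z+X)-F_0(z)\ge-C\theta|X|/r .
\]
For $r\ge q$ this holds because $F_0(z)\le C\theta$. For $r<q$ we have
$\theta\ge1/2$, and (\ref{F0}) bounds the difference below by
$-C-\log(1+|X|/r)$. By (\ref{psi}), these jumps contribute at least $-C\Psi/r^2$
to $\Delta_pF_0(z)$.

No constant so far depends on $\lambda$ or $b$. We can therefore fix $\lambda$,
and then $r_1\ge2$, so that for $r\ge r_1$ the sum of this contribution and
$\LL\Phi(z)$ is nonnegative. Next fix $b\ge1$ so that
\begin{equation}\label{bdef}
|K|+\lambda\Psi\le b\theta/(2r)\quad\mbox{on }\Omega\cap\{r\ge1\}.
\end{equation}
If $z\in\Omega$ and $|z|\ge R+b$, then $q_z\le-2b$. Hence
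$G\le-bq/r^2\le-b\theta/r$, and $\Phi\le0$. It follows that $F_0\ge\Phi$ on all
of $\Omega\cap\{r\ge1\}$. Thus $\Delta_pF_0(z)\ge0$ whenever $r\ge r_1$ and
$F_0(z)>0$. The same inequality is trivial when $F_0(z)=0$.

Now let $x\le R-b$ and $z'=z-b\,\overline{f'(z)}/|f'(z)|$. After increasing
$r_1$, (\ref{fder}) and (\ref{bdef}) show that for $r\ge r_1$,
\[
F_0(z)\ge G(z)-b\theta/(2r)\ge G(z')\ge G(-x-b,t).
\]
The last inequality follows from (\ref{Gdef}), since $|z'|\le x+b$.

{\em The pole.} For $r\le r_1$, (\ref{F0}) gives $\Delta_pF_0(z)\ge-C_1$ and
$F_0(z)\ge\log(1+q)-C_1$ for some constant $C_1$. Take $\varphi$ from Lemma
\ref{bump} with $s=r_1+1$, and set
\[
F(z)=F_0(z)+C_1\varphi(z-v).
\]
Choose $L_0\ge8b$ so that $\varphi(z-v)=0$ whenever $r\ge L_0$. Then (a) holds.
So does the lower bound in (b), because $G(-x-b,t)\le\log(1+q)$. For
$x\le R-L_0$ we have $F(z)\le\hat G(z,w)+C\le\hat G(x,t)+C$; when $r<1$ this uses
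$q_z\ge q-2\ge q/2$. This proves (b).

It remains to prove (c). In that range $F\le G+|K|+\lambda\Psi$. If $x=0$ then
$K=0$, so let $x>0$. Put $Q=q_xq_t$ and $a=|x-t|\vee1$. Then
$\Lambda^2=r^2+Q$ and
\[
r^2-a^2\ge\tfrac12\,(r^2-(x-t)^2)\ge ty^2/(2x).
\]
Using $\log u\ge1-1/u$, and writing $Y=y/(r\Lambda)$, we get
\[
\hat G(x,t)-G(z,w)\ge\frac{Q\,(r^2-a^2)}{2r^2(a^2+Q)}\ge\frac{Qt}{4x}\,Y^2 .
\]
On the other hand, $|K|\le CqY/r$ by (\ref{Lam}) and (\ref{Kbd}). Maximizing over
$Y$ gives
\[
G(z,w)+|K|-\hat G(x,t)\le C\,\frac{x\,q_t}{t\,q_x\,r^2}.
\]
The left side is also at most $|K|\le C/r$. \endpf

\section{Escape probability estimates for subsets of a half-line}\label{escape}

This section concerns Brownian motion only. Let $E\subset[0,R-4]$ be a finite
union of nondegenerate closed intervals. Its equilibrium measure relative to the
disk is a finite measure $\mu$ on $E$, without atoms, such that
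\[
h(\zeta):=\omega_R(\zeta;E)=1-\int G(\zeta,t)\,\mu(dt),\qquad|\zeta|<R .
\]
Although $h$ vanishes on $E$, the function
\[
H(x)=1-\int\hat G(x,t)\,\mu(dt)
\]
does not, and it controls $\mu$ in the following sense.

\begin{Lemma}\label{mass}
There is an absolute constant $C$ such that if $0\le x\le R-4$ and $d=R-x$, then

\noindent(a) $h(x+is)\le CsH(x)$ for $1/2\le s\le d/2$, and $1\le Cd\,H(x)$;

\noindent(b) $\mu[x-s,x+s]\le CsH(x)$ for $1\le s\le d/2$;

\noindent(c) $\mu[x-\epsilon,x+\epsilon]\le Ch(x+i)/\log(1/\epsilon)$ for
$0<\epsilon\le1/2$;

\noindent(d) if $x\ge2$, then
$\displaystyle\int_0^{x/2}\frac{\mu(dt)}{1+t}\le C\,\frac{x\wedge d}{\log x}\,H(x)$.
\end{Lemma}

\Pf Write $a=|x-t|$ and $Q=q_xq_t\ge1$.

(a) The mean of $G(\cdot,t)$ on the circle of radius $1/2$ about $x$ is
\[
\frac12\log\frac{a^2+Q}{(a\vee\frac12)^2}\ge\hat G(x,t).
\]
So $H(x)$ is at least the mean of $h$ on this circle, and Harnack's inequality
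gives $h(x+i/2)\le CH(x)$. The function $h$ is positive and harmonic in the disk
of radius $d/2$ about $x+id/2$. By the Poisson formula for this disk,
$h(x+is)(d-s)/s$ decreases in $s\in(0,d/2]$. This gives the first claim. For the
second, take $s=d/2$. By scaling, Brownian motion from $x+id/2$ has a fixed
positive probability of reaching $\{\Re\,\zeta=R\}$ before the real axis, so
$h(x+id/2)\ge1/C$.

(b), (c) Let $s\le d/2$. Since $h(x)\ge0$ and $q_{x+is}\le q_x$,
\[
h(x+is)\ge\int[G(x,t)-G(x+is,t)]\,\mu(dt)
\ge\frac12\int\log\frac{(a^2+Q)(a^2+s^2)}{a^2\,(a^2+s^2+Q)}\,\mu(dt).
\]
The last fraction is always at least $1$. If $a\le s$, then $Q\ge2s^2$ and the
fraction is at least $\frac23(1+s^2/a^2)\ge\frac43$. With (a) this gives (b), and
the choice $s=1$ gives (c).

(d) In the same way, $h(ix)\ge\int[G(0,t)-G(ix,t)]\,\mu(dt)$, and the integrand
is nonnegative. For $t\le x/2$ it is at least
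\[
\frac12\log\frac{R^2(x^2+t^2)}{t^2(R^2+x^2)}\ge\log\frac x{\sqrt2\,t}
\ge\frac{\log x}{C(1+t)}.
\]
It remains to see that $h(ix)\le C(x\wedge d)H(x)$. If $x\ge d/2$, use $h\le1$
and (a). Otherwise $R\ge3x$, so $h(ix)\le Ch(x+ix)$ by Harnack's inequality, and
(a) applies again. \endpf

\begin{Lemma}\label{denseBM}
For $0<\epsilon\le1/2$ there is a $C_\epsilon$ such that if $A$ is
$(1/\kappa)$-dense, $0<k<R$, $0\le s<R$ and $E=(A\setminus\CC_k)_\epsilon$, then
\[
\omega_R(-s;E)\le\frac4\pi\arctan\sqrt{\frac{k+s}R}
+C_\epsilon\sqrt{\frac{\kappa\log(\kappa+1)}R}.
\]
\end{Lemma}

\Pf Let $m=\lceil\log(\kappa+1)\rceil$ and $\ell=2\kappa(m+1)$. For $x\ge k$, the
set $E\cap[x,x+\ell]$ contains $m$ intervals of length $\epsilon$ whose left
endpoints are at least $\kappa$ apart. Consider the uniform probability measure
on these intervals, and its Green potential in the disk of radius $2\ell$ about
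$x$. The potential is at least $\log2$ at $x$. On the intervals it is at most
\[
\frac1m\log\frac{C\ell}\epsilon+\frac2m\sum_{j=1}^m\log\frac{8\ell}{j\kappa}
\le C_\epsilon .
\]
By optional stopping, Brownian motion from $x$ hits $E$ before moving distance
$2\ell$ with probability at least some $\alpha=\alpha(\epsilon)>0$.

Split a Brownian path from $x\in[k,R)$ into cycles. In each cycle the path moves
distance $2\ell$ and then runs until it hits $[k,\infty)$. Let $D_j$ be the
largest displacement during cycle $j$, and let $N$ be the first cycle in which
$E$ is hit. Then $\E[N]\le1/\alpha$. By the Brownian estimate for a half-line,
the conditional probability of $\{D_j>u\}$ given the earlier cycles is at most
$C\sqrt{\ell/u}$. With $d=R-x$ we conclude that
\[
\omega_R(x;E)\le\frac1d\,\E\Big[\sum_{j\le N}(D_j\wedge d)\Big]
\le\frac C\alpha\sqrt{\frac\ell{R-x}} .
\]
The function $\Re\,(R-\zeta)^{-1/2}$ is positive and harmonic in the disk of
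radius $R$. Stopping at the first visit to $[k,R]$ therefore gives
\[
\omega_R(-s;E)\le\omega_R(-s;[k,R])+\frac C\alpha\sqrt{\frac\ell{R+s}}.
\]
By conformal mapping, the first term on the right equals
$\frac4\pi\arctan\sqrt{R(k+s)/(R^2+ks)}$. \endpf

\section{Proofs of Theorems \ref{Tmain} and \ref{Tdense}}\label{proofs}

{\bf Proof of Theorem \ref{Tmain}.} We will choose $L\ge L_0$ large and then
$\epsilon\le1/2$ small. Put $c=1+L+b$ and $R=n+1+L$, so that $R+b=n+c$. Deleting
the points of $A$ with modulus greater than $n+\epsilon$ can only increase the
left side of the inequality, and does not change the right side. So we assume
that there are no such points, and that $A\ne\emptyset$. Let
$E=A_\epsilon\subset[0,R-L]$, and let $h,\mu,H$ be as in Section \ref{escape}.

Enumerate $A$. For $t\in E\setminus\{0\}$, let $v_t$ be the first point of $A$
with $|t-|v_t||\le\epsilon$. Let $w_t=tv_t/|v_t|$, or $w_t=t$ if $v_t=0$. Let
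$F_t$ be the function given by Proposition \ref{PF} for $w_t$ and $v_t$, and set
\[
U(z)=1-\int F_t(z)\,\mu(dt).
\]
Then $U$ is bounded, $U=1$ outside $\CC_{n+c}$, and $\Delta_pU\le0$ on
$\CC_{n+c}\setminus A$. We will show that
\begin{equation}\label{goal}
U\ge0\quad\mbox{on }A.
\end{equation}
Given this, optional stopping and Proposition \ref{PF}(b) show that for
$|z|+c<n$,
\[
\P^z(\tau_{n+c}<T_A^0)\le U(z)\le1-\int G(-|z|-c,t)\,\mu(dt)=h(-|z|-c).
\]
The right side is at most $\omega_n(-|z|-c;A_\epsilon)$. For $|z|+c\ge n$ there
is nothing to prove.

To prove (\ref{goal}), fix $z\in A$ and write $x=|z|$, $d=R-x\ge L$, $a=|x-t|$
and $r=|z-w_t|\ge a$. We have to show that
\begin{equation}\label{goal2}
\int[F_t(z)-\hat G(x,t)]\,\mu(dt)\le H(x).
\end{equation}
When $r\ge L$, Proposition \ref{PF}(c) bounds the integrand by $C(e_1+e_2)$,
where
\[
e_1=\frac{q_t\,\psi(r)}{q_t+r}+\frac{q_t}{d\,r^2},\qquad
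e_2=1\{t<x/2\}\,\min\Big\{\frac1r,\frac{xR}{t\,d\,r^2}\Big\}.
\]

If $a\le d/2$, then $q_t\le3d$, so $e_1\le C\psi(a\vee L)$. Lemma \ref{mass}(b)
and integration by parts give
\[
\int_{r\ge L,\ a\le d/2}e_1\,d\mu\le
CH(x)\Big[L\psi(L)+\int_L^\infty\psi\Big].
\]
If $a>d/2$, then $q_x,q_t\le6a$, so $G(x,t)\ge d\,q_t/(Ca^2)$ and
\[
e_1\le\frac Cd\,\Big[a\psi(a)+\frac1d\Big]\,G(x,t).
\]
Since $\int G(x,t)\,\mu(dt)\le1$, Lemma \ref{mass}(a) gives
\[
\int_{r\ge L,\ a>d/2}e_1\,d\mu\le
CH(x)\Big[\sup_{s\ge L/2}s\psi(s)+\frac1L\Big].
\]
If $t<x/2$ and $r\ge L$, then $r\ge x/2$ and $x\ge2L/3$. As
$R/(xd)\le2/(x\wedge d)$, we have $e_2\le C/[(x\wedge d)(1+t)]$. Lemma
\ref{mass}(d) gives
\[
\int_{r\ge L}e_2\,d\mu\le\frac{CH(x)}{\log L}.
\]
These constants do not depend on $L$ or $\epsilon$. Because $\psi$ is integrable
and $s\psi(s)\to0$, we can fix $L$ so that $\{r\ge L\}$ contributes at most
$H(x)/2$ to (\ref{goal2}).

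When $r<L$, the integrand is at most $C$ by Proposition \ref{PF}(b), and $v_t$ is
one of the $O(L^2)$ lattice points within distance $L+1$ of $z$. For each such
$v\in A$, Lemma \ref{mass}(c), Harnack's inequality and Lemma \ref{mass}(a) give
\[
\mu\{t:v_t=v\}\le\frac{Ch(|v|+i)}{\log(1/\epsilon)}
\le\frac{C_L\,H(x)}{\log(1/\epsilon)}.
\]
Hence $\{r<L\}$ also contributes at most $H(x)/2$, once $\epsilon$ is small in
terms of $L$. This proves (\ref{goal2}). \endpf

\noindent{\bf Proof of Theorem \ref{Tdense}.} Let $\epsilon$ and $c$ be as above.
If $n\le2c$ or $k\ge n-c$, the claimed bound exceeds $1$ for large $C$. Otherwise
put $R=n-c$. The sets $(A[k,n])_\epsilon$ and $(A\setminus\CC_k)_\epsilon$ agree
on $[0,R]$. The bound now follows from Theorem \ref{Tmain} and Lemma
\ref{denseBM} with $s=c$, since $\sqrt{(k+c)/(n-c)}\le\sqrt{k/n}+C/\sqrt n$.

Let $A=\N$ and $k/n\to s$. For $s'<s$, the paths that leave the closed unit disk
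before touching $[s',1]$ form an open set. By the invariance principle, the lower
limit of the probability is at least $(4/\pi)\arctan\sqrt{s'}$. This identifies
the limit.

The inequality just proved gives $c(\kappa)\le C\sqrt{\kappa\log(\kappa+1)}$. For
the reverse bound, let $1\le|v|<n$ and stop the martingale $g(S_j-v)$ at
$T_v\wedge\tau_{2n}$. By (\ref{gexp}) and (\ref{over}),
$\log|v|\le(\log n)\,\P(\tau_{2n}<T_v)+C$. Hence, for $A=\kappa\N$,
\[
\P(T_{A[1,n]}\le\tau_{2n})\le\sum_{1\le j<n/\kappa}
\frac{\log(n/(j\kappa))+C}{\log n}\le\frac{Cn}{\kappa\log n}.
\]
For a small fixed $\eta$, large $\kappa$ and
$n=\lfloor\eta\kappa\log\kappa\rfloor$, this is at most $1/2$. Therefore
$c(\kappa)\ge\sqrt n/2$. \endpf

\section{Proof of Theorem \ref{Tconv}}\label{converse}

We now assume (\ref{cond}) and $\E[|X|^3]=\infty$. The statement is unaffected by
rotations and dilations. Dividing the lattice by $z^*$ if necessary, we may
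therefore assume that $\E[|\Im X|^3]=\infty$. We may also assume
$\epsilon\le1/4$.

Let $I(\nu)=-\iint\log|s-t|\,\nu(ds)\,\nu(dt)$ denote logarithmic energy; we use
the same notation for densities. Let $E$ be a finite union of nondegenerate
compact intervals, and let $\mu_E$ be the probability measure of least energy on
$E$. Then
\[
u_E(\zeta)=\int\log|\zeta-t|\,\mu_E(dt)+I(\mu_E)
\]
is continuous, vanishes on $E$, and is positive and harmonic elsewhere
\cite{Ransford}. By optional stopping,
$(\log n)\,\omega_n(\zeta;E)\to u_E(\zeta)$.

\begin{Lemma}\label{sub}
Let $\nu$ be a probability measure on a finite set $A\subset\L\setminus\{0\}$.
Suppose that $U=\sum_v\nu(v)\,g(\cdot-v)+{\rm const}$ is nonpositive on $A$. Then
the supremum in Theorem \ref{Tconv} is at least $U(0)/u_{A_\epsilon}(-c)$.
\end{Lemma}

\Pf Optional stopping gives $U(0)\le\E[U(S_{\tau_n});\tau_n<T_A]$, and
\[
U(S_{\tau_n})\le(1+o(1))\,(\log n+|X_{\tau_n}|/n).
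\]
By (\ref{over}), $\liminf\,(\log n)\,\P(\tau_n<T_A)\ge U(0)$. \endpf

Let $B_r=\{0,\ldots,r\}$, let $I_r(\epsilon)$ be the least energy of a
probability measure on $B_r+[-\epsilon,\epsilon]$, and let
\begin{equation}\label{gam}
\gamma_r=\min_\nu\max_{k\in B_r}\sum_{l\in B_r}\nu(l)\,g(k-l),
\end{equation}
where $\nu$ runs over the probability measures on $B_r$. Put
$\bar g(z)=[g(z)+g(-z)]/2$. The next lemma says that some segment is a smaller
target for the walk than its thickening is for Brownian motion, however small
$\epsilon$ is.

\begin{Lemma}\label{deficit}
For every $\epsilon\in(0,1/4]$ there is an $r$ such that
\[
\liminf_{N\to\infty}\,[\bar g(N)-\log N]>\gamma_r+I_r(\epsilon).
\]
\end{Lemma}

\Pf By (\ref{gdef}), for integers $j$,
\[
\bar g(j)=\int_0^\pi(1-\cos js)\,W(s)\,ds,\qquad
W(s)=\frac{\sigma^2}{2\pi}\int_{-\pi/\beta}^{\pi/\beta}
\Re\,\frac1{1-\phi(s,\xi_2)}\,d\xi_2 .
\]
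Since $\Re\,(1-\phi)^{-1}\ge1/2$, the function $W$ is bounded below by a positive
constant. We first show that
\begin{equation}\label{Wbig}
W(s)-1/s\to\infty\quad\mbox{as }s\to0+.
\end{equation}
Put $Y=\xi\cdot X$. Then $\alpha:=\Re(1-\phi)=\sigma^2|\xi|^2/2-\rho(\xi)$, where
$\rho(\xi)\asymp\E[Y^4\wedge Y^2]$. Also
$|\Im\,\phi|\le C\,\E[|Y|^3\wedge|Y|]$. Splitting at $|X|=D$ and using the
Cauchy--Schwarz inequality, we get
\[
(\Im\,\phi)^2\le CD^6|\xi|^6+C\rho(\xi)\,|\xi|^2\,\E[|X|^2;|X|>D].
\]
For a large fixed $D$ it follows that, on $\T$,
\[
\Re\,\frac1{1-\phi}\ge\frac1\alpha-\frac{(\Im\,\phi)^2}{\alpha^3}
\ge\frac2{\sigma^2|\xi|^2}+\frac{\rho(\xi)}{\sigma^4|\xi|^4}-C .
\]
The first term on the right contributes $1/s+O(1)$ to $W(s)$. Since
$\E[|\Im X|^3]=\infty$, the integral of $\rho(0,\xi_2)\,\xi_2^{-4}$ diverges at
the origin. Fatou's lemma now gives (\ref{Wbig}).

Next, there is an $M=M(\epsilon)>0$ such that every probability density $f$ on
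$[0,r]$ satisfies
\begin{equation}\label{round}
I_r(\epsilon)\le I(f)+M\|f\|_2^2 .
\end{equation}
To see this, round $x\in[0,r]$ at random to a neighboring integer, preserving the
mean, and add an independent uniform variable on $[-\epsilon,\epsilon]$. Call the
result $V_x$. For independent roundings,
\[
\E[-\log|V_x-V'_{x'}|]\le-\log|x-x'|+\frac{C_\epsilon}{1+|x-x'|^2}.
\]
This follows from Taylor's formula if $|x-x'|\ge6$, and from boundedness of the
left side otherwise. Integrating against $f(x)f(x')$ and using Young's inequality
gives (\ref{round}).

Let $\chi$ be the uniform density on $[0,\ell]$, so that
$|\hat\chi(s)|^2\le\min\{1,4/(\ell s)^2\}$. By (\ref{Wbig}) and the lower bound
on $W$, we can fix $\ell$ so large that
\[
W_0(s):=\sum_{k\in\Z}|\hat\chi(s+2\pi k)|^2
\Big(\frac1{|s+2\pi k|}+M\Big)\le W(s),\qquad0<s\le\pi .
\]
By the minimax theorem there is a probability measure $\lambda$ on $B_r$ with
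\[
\gamma_r=\min_l\sum_k\lambda(k)\,g(k-l)\le\sum_{k,l}\lambda(k)\lambda(l)\,g(k-l).
\]
Therefore
\[
\bar g(N)-\gamma_r\ge\int_0^\pi(|\hat\lambda(s)|^2-\cos Ns)\,W(s)\,ds .
\]
The contribution of $W-W_0$ to this integral has nonnegative lower limit. Indeed,
$\int(1-|\hat\lambda|^2)(W-W_0)$ is finite and at most $\int(W-W_0)$. The
Riemann--Lebesgue lemma, applied on intervals $[\eta,\pi]$, gives
\[
\liminf_{N\to\infty}\int(1-\cos Ns)(W-W_0)\ge\int(W-W_0).
\]
With $f_r=\lambda*\chi$, the contribution of $W_0$ is
\[
\int_0^\infty\big(|\hat f_r|^2-|\hat\chi|^2\cos Ns\big)\Big(\frac1s+M\Big)ds
=\log N+I(f_r)+\pi M\|f_r\|_2^2+o(1).
\]
Here we used Plancherel's formula and
$\int_0^\infty(\cos as-\cos a's)\,ds/s=\log|a'/a|$.

Suppose the lemma is false. Then $I(f_r)+\pi M\|f_r\|_2^2\le I_r(\epsilon)$ for
every $r\ge1$. Rescale $f_r$ from $[0,r+\ell]$ to a probability density
$\tilde f_r$ on $[0,1]$. By (\ref{round}), for every probability density
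$f\in L^2[0,1]$,
\[
I(\tilde f_r)+\frac{\pi M\|\tilde f_r\|_2^2}{r+\ell}
\le I(f)+\frac{M\|f\|_2^2+\ell}r .
\]
The choice $f=\tilde f_r$ shows that $\|\tilde f_r\|_2$ is bounded for
$r\ge\ell$. Let $f_\infty$ be a weak subsequential limit in $L^2$. The
logarithmic kernel is square integrable on $[0,1]^2$, so $I$ is continuous along
weakly convergent sequences. Hence $I(f_\infty)\le I(f)$ for all such $f$. Let
$f$ run through normalized truncations of the arcsine density
$1/(\pi\sqrt{x(1-x)})$, which is the unique minimizer of $I$ on $[0,1]$. We find
that $f_\infty$ is the arcsine density. This is impossible, because that density
is not in $L^2$. \endpf

\noindent{\bf Proof of Theorem \ref{Tconv}.} Take $r$ from Lemma \ref{deficit}
and a minimizer $\nu$ in (\ref{gam}). For large $N$, choose $t\in\{N,-N\}$ with
$g(-t)\ge\bar g(N)$. Apply Lemma \ref{sub} with $A=t+B_r$ and
$U(z)=\sum_l\nu(l)\,g(z-t-l)-\gamma_r$. We have
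\[
U(0)\ge\bar g(N)-\gamma_r+o(1),\qquad
u_{A_\epsilon}(-c)=\log N+I_r(\epsilon)+o(1).
\]
The first assertion follows.

For the second assertion we use many translates of the segment, so that their
effects accumulate. We may assume $\delta<1$, and then (\ref{gexp}) holds. Apply
Lemma \ref{deficit} with $\epsilon/2$, and let $\nu$ be a minimizer in
(\ref{gam}) for the resulting $r$. With $I_*=I_r(\epsilon/2)$ we have
$\eta:=\bar k-\gamma_r-I_*>0$.

Let $N_j=e^{Dj}$ for $j\ge J_0$, where first $D$ and then $J_0$ will be taken
large. For $J_0\le j\le J$, the {\em centers of level $j$} are the $j$ integers
\[
t=\lceil N_j(1+l/j)\rceil+1,\qquad0\le l<j .
\]
Let $A$ be the union of the sets $t+B_r$ over all centers. Put
$E=A_{\epsilon/2}$, $u=u_E$ and $\mu=\mu_E$. Let $E_t=(t+B_r)_{\epsilon/2}$,
which lies in $[N_j,2N_j]$ if $t$ has level $j$, and let $m_t=\mu(E_t)$. Below,
$C$ may depend on $r,\epsilon,\delta$, but not on $D,J_0,J$.

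{\em The masses.} The mean of $u$ on the circle of radius $N_j$ is
\[
u_j=u(0)+\int\log^+(N_j/s)\,\mu(ds).
\]
In particular $u_{J_0}=u(0)$ and $\mu[0,N_j]\le u_j/(D-1)$. If $t$ has level $j$,
then Harnack's inequality gives
\[
Cu_j\ge u(t+iN_j)-u(t)\ge m_t\log\frac{N_j}{r+1}.
\]
It follows that
\begin{equation}\label{upper}
m_t\le\frac{Cu_j}{Dj},\qquad\mu[0,2N_j]\le\frac{Cu_j}D,\qquad u_{j+1}\le C_1u_j .
\end{equation}
We take $D$ so large that $C_1e^{-D\delta}\le1/2$. Since $u=0$ on $E_t$,
\[
0=u_j+\iint\big[\log|1-x/s|-\log^+(N_j/s)\big]\,\mu_{E_t}(dx)\,\mu(ds).
\]
By (\ref{upper}), the levels other than $j$ contribute at least $-Cu_j/D$ to this
integral. So do the sets $E_{t'}$ with $t'\neq t$ of level $j$, because
$\sum_{l=1}^j\log(8j/l)\le Cj$. The set $E_t$ itself contributes at least
$-m_t(I_*+\log(2N_j))\ge-2Dj\,m_t$. We now fix $D$ large enough to conclude that
\begin{equation}\label{lower}
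m_t\ge\frac{u_j}{4Dj}.
\end{equation}

{\em The walk.} Define
\[
U(z)=\sum_tm_t\sum_l\nu(l)\,[g(z-t-l)-\bar k]+I(\mu).
\]
Let $z\in t+B_r$, where $t$ has level $j$. Compare $U(z)$ term by term with
$\int u\,d\mu_{E_t}=0$. By (\ref{gexp}), (\ref{upper}) and (\ref{lower}),
\[
U(z)\le-\eta\,m_t+C\sum_{t'\ne t}m_{t'}|t-t'|^{-\delta}
\le u_j\Big[-\frac\eta{4Dj}+C\Big(\frac j{N_j}\Big)^\delta\Big]\le0
\]
if $J_0$ is large. Similarly,
$U(0)\ge u(0)-C\sum_ju_jN_j^{-\delta}\ge u(0)/2$. For large $J_0$, Harnack's
inequality also gives $u(-c)\le2u(0)$. Fix such a $J_0$. By Lemma \ref{sub}, it
remains to show that
\begin{equation}\label{last}
u_{A_\epsilon}(-c)/u(-c)\to0\quad\mbox{as }J\to\infty.
\end{equation}

{\em The Brownian motion.} Let $Z$ be a Brownian motion from $-c$. Let $T$ be its
hitting time of $A_\epsilon$, and $\rho_j$ its hitting time of the circle of
radius $N_j/2$. Put $y_j=\E[u(Z_{\rho_j});\rho_j<T]$. By optional stopping,
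$y_{J_0}=u(-c)$ and
\[
y_j-y_{j+1}=\E[u(Z_T);\,\rho_j<T<\rho_{j+1}].
\]
Take the average of the measures $\mu_{E_t}$ of level $j$, and consider its Green
potential in the annulus $\{N_j/4<|\zeta|<4N_j\}$. The potential is at least
$1/C$ on the circle of radius $N_j/2$, and at most $CD$ on the support of the
measure. So from any point of that circle, with probability at least $1/(CD)$,
the motion reaches one of the circles $|\zeta-t|=r+2$ before leaving the annulus.
Up to its first visit to these circles it does not meet $A_\epsilon$.

From such a circle, with probability at least $1/C$, it first hits $A_\epsilon$
in the interval $[t-\epsilon,t-3\epsilon/4]$, while staying within distance
$2r+4$ of $t$. On this interval, Harnack's inequality gives
$Cu\ge u(t+i(r+1))\ge m_t\log\sqrt2$. On the circle of radius $N_j/2$ we have
$u\le Cu_j$, because $u$ is nonnegative and subharmonic. Combining these facts
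with (\ref{lower}), we obtain $y_j-y_{j+1}\ge y_j/(CD^2j)$. Since
$u_{A_\epsilon}\le u$, optional stopping now yields
\[
u_{A_\epsilon}(-c)\le y_{J+1}\le u(-c)\prod_{j=J_0}^J\Big(1-\frac1{CD^2j}\Big).
\]
This proves (\ref{last}). \endpf

\noindent{\bf Remark.} Even for simple random walk, $\epsilon$ in Theorem
\ref{Tmain} cannot be chosen freely. For this walk $\bar k$ is Euler's constant
plus $\frac12\log8$, so $\bar k>1.6$, while $\gamma_0=0$ and
$I_0(0.45)=\log(2/0.45)<1.5$. The last argument applies with $r=0$ and with
$0.45$ and $0.5$ in place of $\epsilon/2$ and $\epsilon$. It shows that the
inequality fails for $\epsilon=1/2$, with any multiplicative constant.

\end{document}
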